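# Khovanov's universal link homology without movie moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every rank two Frobenius system defines a link homology, and that the universal one is functorial for link cobordisms. The key is one lemma: a union of discs bounding an unlink induces a generator of an infinite cyclic group of maps. This lemma gives the third Reidemeister move and all movie moves, with no formula for any chain map. It also makes the classification of movie moves unnecessary, and its proof removes the sign ambiguity.

## 1. Introduction

A *Frobenius system* is a commutative algebra $A$ over a commutative ring $R$, with a coassociative, cocommutative $A$-bimodule map $\Delta:A\to A\otimes_RA$ and an $R$-linear counit $\epsilon$. It has *rank two* if $A$ has an $R$-basis $1,X$. Its *twist* by a unit $y\in A$ has counit $x\mapsto\epsilon(yx)$ and comultiplication $x\mapsto\Delta(y^{-1}x)$. The cube of resolutions assigns a complex to a Frobenius system and a link diagram.

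Khovanov's system $\mathcal F_5$ is
$$R=\mathbb Z[h,t],\qquad A=R[X]/(X^2-hX-t),$$
$$\epsilon(1)=0,\qquad \epsilon(X)=1,\qquad \Delta(1)=1\otimes X+(X-h)\otimes1,\tag{1}$$
with $\deg X=\deg h=2$ and $\deg t=4$. Write $C(D)$ for its complex.

**Theorem.**

**(a)** Every rank two Frobenius system is a twist of a base change of $\mathcal F_5$. Twisting a Frobenius system does not change the complex of a diagram, up to isomorphism.

**(b)** If $D,D'$ are diagrams of the same oriented link, then $C(D)$ and $C(D')$ are graded homotopy equivalent.

**(c)** A smooth oriented cobordism $S\subset\mathbb R^3\times[0,1]$ between links with diagrams $D,D'$ induces a chain map $C(D)\to C(D')$ of degree $-\chi(S)$. Its homotopy class depends only on the isotopy class of $S$ rel boundary, and respects identities and composition.

Chain maps and homotopies survive tensor products. So (b) and (c) hold after any base change, with the gradings if the base change is graded. By (a), every rank two system therefore gives a link homology.

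This is the main result of [K1] (Propositions 3, 5 and 6, where isomorphism in Proposition 6 means isomorphism in the homotopy category). There (c) is asserted up to sign. Our maps agree with the usual ones up to sign.

### Previous proofs

Khovanov deduces (b) and (c) from Bar-Natan [BN1]. Bar-Natan writes down equivalences for the first two Reidemeister moves and uses the explicit second one to compare two cones for the third. He then checks the fifteen movie moves of Carter and Saito [CS]. Five are immediate, five follow from a theory of tangles with no automorphisms except $\pm1$, and five are computed by hand. Gaussian elimination [BN2] shortens the Reidemeister computations.

For $h=t=0$, Jacobsson [J] checked the movie moves directly. Khovanov [K2] instead used rank one groups of bimodule maps, assuming Reidemeister invariance and treating a list of 31 moves family by family. Duality for tangle complexes is used for such rigidity statements in [CMW, LLS].

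The sign was fixed in modified theories in [Ca, CMW, Bl, V]. Lee's degeneration is used to compute the remaining scalars in [Bl, ETW]. Sano [S] normalizes the ordinary maps by Lee's classes, starting from Bar-Natan's theorem and explicit maps. All proofs of (c) that I know of use a classification of movie moves.

The twisting argument in [K1] has a gap, which Ito, Nakagane and Yoshida [INY] identified and filled by an induction. Vogel [V, Proposition 2.8] gives a formula using Euler characteristics.

### What is new

1. Lemma 3 replaces the computation for the third Reidemeister move, the theory of rigid tangles and the separate movie move arguments. No Reidemeister map is ever written down or evaluated.
2. Lemma 3 assumes so little that general position suffices to apply it. Section 7 thus proves (c) without any list of movie moves. A reader who accepts [CS] can skip that section.
3. Strict functoriality needs no second round of checks.

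Section 2 is a variant of Vogel's argument, and Section 3 follows Bar-Natan. Section 4 reproves what we need from Lee [L] and Rasmussen [R1], using edge labels as in [W, BM]. The sign normalization follows Sano. The idea of determining a map from its degree and its effect on Lee's classes appears, for closed surfaces, in [R2, T].

We take as known the TQFT of a Frobenius system [A], Reidemeister's theorem, the presentation of generic surfaces by movies, and elementary homological algebra. Section 7 also uses Sard's theorem and basic semialgebraic geometry.

## 2. Proof of (a)

Let $(R',A',\epsilon',\Delta')$ have rank two, with $X^2=h'X+t'$. The base change $h\mapsto h'$, $t\mapsto t'$ of (1) gives a second structure $(\epsilon,\Delta)$ on $A'$.

Write $\Delta'(1)=p\otimes1+q\otimes X$. The identity $(X\otimes1)\Delta'(1)=(1\otimes X)\Delta'(1)$ gives $p=(X-h')q$, so $\Delta'(x)=\Delta(qx)$. The bilinear form $\epsilon(xx')$ has determinant $-1$, so $\epsilon'(x)=\epsilon(yx)$ for some $y$. Finally,
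$$1=(\epsilon'\otimes \mathrm{id})\Delta'(1)=(\epsilon\otimes \mathrm{id})\Delta(yq)=yq .$$
Thus the given system is the twist by $y$.

Now take any Frobenius system, a unit $y$ and a diagram $D$. We seek an integer weight $w(c)$ for each circle $c$ of each resolution, such that along every edge of the cube:

- uninvolved circles keep their weights;
- a merge preserves the total weight, and a split raises it by one.

Since multiplication and $\Delta$ are bimodule maps, multiplication by $\bigotimes_c y^{-w(c)}$ is then an isomorphism from the original cube to the twisted cube.

Colour the regions of $D$ in checkerboard fashion, with the unbounded region white. Each resolution inherits a colouring. Call a circle *hollow* if the colour just inside it is white. A resolution with $N$ circles has $(N-\chi)/2$ hollow circles, where $\chi$ is the Euler characteristic of its black part.

The saddle at a crossing either adds a black band or cuts one, and which it does depends only on the crossing. In the first case the number of hollow circles changes by $0$ for a merge and $1$ for a split. In the second case it changes by $-1$ and $0$. For each crossing of the second kind, choose an adjacent edge of $D$, and put a mark on it whenever that crossing is $1$-smoothed. Then
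$$w(c)=\#\{\text{marks on }c\}+\begin{cases}1&c\text{ hollow},\\0&\text{otherwise}\end{cases}$$
has the required properties. ∎

## 3. Tangles and the first two Reidemeister moves

From now on we use $\mathcal F_5$. The shift $\{j\}$ raises degrees by $j$. Chain maps preserve homological degree, and $\simeq$ denotes a homotopy equivalence of degree $0$.

Let $F$ be the TQFT, with $F(\text{circle})=A\{-1\}$. A dot on a surface means multiplication by $X$. A dotted orientable surface with boundary $\Gamma$ has a *value* in $F(\Gamma)$, of degree $-\chi+2\,\#\text{dots}$.

Fix a disc $B$ with $2n$ boundary points. For crossingless tangles $a,b$ in $B$, let $\mathrm{Hom}(a,b)$ consist of $R$-linear combinations of dotted cobordisms in $B\times[0,1]$ from $a$ to $b$. Two combinations are identified if they have the same value. Write $\bar ab$ for the boundary of such a cobordism. The values of dotted discs span $F(\bar ab)$, so
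$$\mathrm{Hom}(a,b)=F(\bar ab)\{n\}.\tag{2}$$
The shift makes degrees additive under composition.

Gluing a fixed piece to a surface changes its value by a linear map, namely the TQFT map of that piece together with a collar of the old boundary. Hence composition and side-by-side gluing are well defined. We allow formal shifts and direct sums of objects.

Let $T$ be an oriented tangle diagram with $c_+$ positive and $c_-$ negative crossings. Its complex $C(T)$ has the resolution
$$T_v\{2c_--c_+-|v|\}\quad\text{in homological degree }|v|-c_- .\tag{3}$$
The differential consists of saddles, with the signs of a tensor product of two-term complexes, one for each crossing. Any other signs with an odd number of minus signs on each square give an isomorphic complex, because a cube is simply connected. For a link diagram, applying $F$ gives the usual complex.

Gluing tangles corresponds to tensoring complexes. Thus chain maps and homotopies in a disc extend to any larger diagram, and maps in disjoint discs commute.

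**Lemma 1.** If $T,T'$ are the two sides of a first or second Reidemeister move, then $C(T)\simeq C(T')$.

*Proof.* Let $O$ be a circle bounding an empty disc. By (1),
$$a\sqcup O\cong a\{-1\}\oplus a\{1\}.$$
The inclusions are births decorated by $1$ and $X$. The projections are deaths decorated by $X-h$ and $1$. So merging $O$ into $a$ is the identity on the first summand, and splitting $O$ off $a$ has the identity as its second component.

Recall Gaussian elimination [BN2]. If a component of the differential between two summands is an isomorphism, then both summands can be deleted up to homotopy equivalence. Only the differential between those two homological degrees needs correction.

The two kinks have complexes
$$(a\sqcup O)\{-1\}\xrightarrow{\text{merge}}a\{-2\}
\qquad\text{and}\qquad
a\{2\}\xrightarrow{\text{split}}(a\sqcup O)\{1\}.$$
In each case one elimination leaves $a$ in homological degree $0$.

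For the second move, let $a$ be the crossingless side and $b$ the other crossingless matching. The complex is
$$b\{1\}\longrightarrow a\oplus(b\sqcup O)\longrightarrow b\{-1\},$$
with a split into $b\sqcup O$ and a merge out of it. Two eliminations leave $a$ in homological degree $0$. ∎

A *movie* $M$ is a finite sequence of planar isotopies, Reidemeister moves and oriented Morse moves (births, deaths and saddles). It sweeps out an oriented surface. Define $C(M)$ by composing the following *elementary maps*:

- for a planar isotopy, the evident isomorphism;
- for a Morse move, that cobordism applied to every resolution;
- for a Reidemeister move, **any** degree $0$ homotopy equivalence between the complexes of its two tangles, extended to the whole diagram.

The degree of $C(M)$ is $n-\chi$, where $\chi$ is the Euler characteristic of the surface. We will not use movies containing the third move until we have shown that it has an equivalence. The signs of elementary maps are arbitrary until Section 6.

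## 4. A coefficient that is always $\pm1$

In this section we specialize to $h=1$, $t=0$ over $\mathbb Z$. The algebra has a basis $e_+=X$, $e_-=1-X$, with
$$e_\pm^2=e_\pm,\qquad e_+e_-=0,\qquad \Delta(e_\pm)=\pm e_\pm\otimes e_\pm,\qquad\epsilon(e_\pm)=\pm1.\tag{4}$$
The complex of a link diagram $D$ has a basis of resolutions with circles labelled $+$ or $-$. Each basis vector labels the edges of $D$. By (4), the complex is a direct sum over edge labellings.

If some crossing has four equal labels, the summand is the cone of an isomorphism, so it is acyclic. In any other nonzero summand, the label changes along both strands at every crossing. Exactly one resolution is then compatible with the labels, and the summand is $\mathbb Z$.

These last labellings correspond to the orientations $o$ of $D$: an edge is labelled $+$ exactly when it has a black region on its left. So the homology is free, with one basis vector $\alpha_o$ for each orientation.

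Let $f:C(D)\to C(D')$ be a chain map between complexes of oriented link diagrams. Define $\lambda(f)\in\mathbb Z$ to be the coefficient of $\alpha_{o'}$ in $f_*(\alpha_o)$ after specialization, where $o,o'$ are the given orientations. This is additive in $f$ and depends only on its homotopy class.

**Lemma 2.** Every elementary map of link diagrams has $\lambda=\pm1$. If the surface of a movie $M$ of link diagrams has no closed component, then $\lambda(C(M))$ is the product of the values of $\lambda$ on its elementary maps.

*Proof.* Consider an elementary map and arbitrary orientations $o,o'$ of its two diagrams. We claim that the matrix entry from $\alpha_o$ to $\alpha_{o'}$ is $\pm1$ if $o,o'$ extend to an orientation of the surface, and is $0$ otherwise.

This is clear for planar isotopies. For births and deaths it follows from $1=e_++e_-$ and $\epsilon(e_\pm)=\pm1$. The two arcs of a saddle face the same region, so their labels agree exactly when $o$ extends over the saddle. The claim then follows from (4).

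A Reidemeister map commutes with multiplication by $X$ at every point of the diagram outside the disc of the move. Every link component has such points, so the joint eigenspaces of these operators on homology are the lines $\mathbb Z\alpha_o$. The colouring outside the disc is unchanged. The map is an isomorphism on homology, so it takes each line to the corresponding line by $\pm1$. This proves the claim.

Now multiply the matrices. A nonzero term in $\lambda(C(M))$ corresponds to an orientation of the whole surface that agrees with the given one on the boundary. With no closed components, the given orientation is the only such one. ∎

## 5. The disc lemma and the proof of (b)

Let $T,T'$ be oriented tangle diagrams in $B$ with the same $2n$ oriented endpoints. Let $\bar T$ be the reflection of $T$ in $\partial B$, with heights kept and orientation reversed. Then $\bar TT'$ is a link diagram on the sphere. It represents the boundary of any cobordism from $T$ to $T'$.

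**Lemma 3 (disc lemma).** Let $M$ be a movie from $T$ to $T'$ whose surface is a disjoint union of $k$ discs. Suppose that $C(\bar TT')\simeq F(k\text{ circles})$. Then the group $G$ of homotopy classes of chain maps $C(T)\to C(T')$ of degree $n-k$ is infinite cyclic, and $C(M)$ generates it.

*Proof.* First,
$$\mathrm{Hom}^\bullet\bigl(C(T),C(T')\bigr)\cong C(\bar TT')\{n\}.\tag{5}$$
Indeed, by (2) the left side is a cube of modules $F(\overline{T_u}\,T'_v)$. Its edges, given by composing with saddles, are the saddle maps at the crossings of $\bar TT'$. Each square has an odd number of minus signs. Reflection exchanges $0$- and $1$-smoothings and exchanges $c_+$ and $c_-$. It therefore negates both degrees in (3), as required.

By (5), $G$ is the degree $-k$ part of $(A\{-1\})^{\otimes k}$. Since $X,h,t$ have positive degrees, this is $\mathbb Z\cdot(1\otimes\dots\otimes1)$.

Close up all the tangles by one fixed oriented tangle outside $B$. Applying $\lambda$ gives a homomorphism $G\to\mathbb Z$. The closed-up surface has no closed component, so this homomorphism sends $C(M)$ to $\pm1$ by Lemma 2. Hence $C(M)$ generates $G$. ∎

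**The third Reidemeister move.** Let $T,T'$ be its two sides, so that the top strand moves across the crossing $x$ of the other two. Smoothing $x$ gives tangles $T_0,T_1$ and $T_0',T_1'$.

Orient these four tangles so that the ends of the two lower strands point alternately in and out. Each then has one positive and one negative crossing, and the saddles at $x$ are oriented Morse moves. Since $T$ and $T'$ have the same $c_\pm$, the complexes $C(T)$ and $C(T')$ are, with the same shifts, the cones of the saddle maps $\sigma$ and $\sigma'$ in the square
$$\begin{array}{ccc}
C(T_0)&\xrightarrow{\ \sigma\ }&C(T_1)\{-1\}\\
{\scriptstyle\phi_0}\big\downarrow&&\big\downarrow{\scriptstyle\phi_1}\\
C(T_0')&\xrightarrow{\ \sigma'\ }&C(T_1')\{-1\}.
\end{array}$$
Here $\phi_i$ slides the top strand across the smoothing. One slide is a planar isotopy and the other is a pair of second moves, so both $\phi_i$ are equivalences.

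Both paths round the square are movies of two discs. The diagram $\overline{T_0}\,T_1'$ consists of two simple closed curves, one lying over the other. Second moves at innermost bigons separate them, so Lemma 1 supplies the hypothesis of Lemma 3.

Thus $\phi_1\sigma$ is homotopic to $\pm\sigma'\phi_0$. After changing the sign of $\phi_0$ if necessary, the square commutes up to homotopy. The cones are therefore homotopy equivalent. With Lemma 1 and Reidemeister's theorem, this proves (b). ∎

Call a tangle movie from $T$ to $T'$ *small* if its surface is a disjoint union of discs and $\bar TT'$ represents an unlink. By (b), Lemma 3 applies to every small movie. The number $k$ is the number of components of $\bar TT'$, so we obtain the following.

**Corollary 4.** Two small movies with the same first and last frames induce the same map, up to homotopy and sign.

A single Reidemeister move is a small movie. So its equivalence is unique up to homotopy and sign, and in particular agrees with the one in [BN1].

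## 6. Proof of (c)

Put the cobordism in general position, so that it is presented by a movie. We need one topological fact.

**Proposition 5.** Movies of cobordisms that are isotopic rel boundary are related by finitely many of the following changes:

1. deforming by a time-dependent planar isotopy, or reparametrizing time;
2. exchanging the order of two moves in disjoint discs;
3. replacing a small movie in a disc by another with the same first and last frames, while the rest of the diagram stays fixed.

Section 7 proves this directly. It can also be read off from the Carter–Saito theorem [CS], which says that changes 1 and 2 and fifteen local moves suffice. Both sides of each move are small, as the table shows. We use the numbering of [BN1, §8]. Smallness is unaffected by orientations, reflections and time reversal.

| Moves | Surface | Boundary link |
|---|---|---|
| 1–10 | one strip per strand | unknots at separate heights |
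| 11–13 | one disc | a knot diagram with at most one crossing |
| 14, 15 | two discs | two simple closed curves, one over the other |

*Proof of (c).* Choose the sign of each elementary map of link diagrams so that $\lambda=1$. By Lemma 2, every movie with no closed component then has $\lambda=1$. So if two such movies induce the same homotopy class up to sign, they induce the same homotopy class.

The portions of a movie affected by changes 2 and 3 have no closed component. Their maps agree up to sign, by the commutation of maps in disjoint discs and by Corollary 4. Hence they agree.

Change 1 conjugates each elementary step by planar isotopies. This carries its map to the new elementary map up to sign, by the uniqueness of Reidemeister equivalences. Again the sign is $+$.

Thus $C(M)$ depends only on the isotopy class of the cobordism, which may itself have closed components. Identities and composition are respected by construction, and the degree is $-\chi(S)$. ∎

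## 7. A direct proof of Proposition 5

We show that every surface in a suitable isotopy has only finitely many singular events, and that near each event it is a stack of discs. The type of the event will not matter.

Write a surface as an embedding
$$f=(\pi,z,\tau):\Sigma\to\mathbb R^2\times\mathbb R\times\mathbb R,$$
recording position in the plane, height and time. An *event* is a point of $\mathbb R^2\times[0,1]$ at which the time slice fails to be a link diagram. It is the common image under $(\pi,\tau)$ of $j$ distinct points of $\Sigma$, where one of the following holds:

- $j=1$, and $d\tau=0$ or $d(\pi,\tau)$ has rank less than two;
- $j=2$, and the two projected strands are regular and tangent;
- $j=3$.

Each case is a translation-invariant condition of codimension at least $2j$ on the $1$-jets at the $j$ points.

*Generic* has its usual meaning: finitely many multijet transversality conditions hold, which make the events Reidemeister or Morse moves at distinct times. A small perturbation of a generic surface alters its movie only by change 1.

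We use two facts from [BCR]. An infinite semialgebraic set contains a smooth arc. A smooth semialgebraic function on a semialgebraic manifold has finitely many critical values.

**Step 1: finitely many events.** Let $f_s$, $0\le s\le1$, be an isotopy between generic cobordisms. We may assume that the surfaces are products near times $0$ and $1$, and we prolong them as products to times in $[-1,2]$.

Realize $\Sigma$ as a compact semialgebraic domain in a smooth algebraic surface. Replace $(x,s)\mapsto f_s(x)$ by a polynomial map of large degree, close to it together with sufficiently many derivatives. Each $f_s$ is still an embedding, and $f_0,f_1$ keep their movies. The diagrams at times $0$ and $1$ change only by small planar isotopies, which we undo when reading off movies.

Polynomials of large degree realize arbitrary jets of bounded order at a bounded number of distinct points. So by Sard's theorem, almost every approximation has these properties:

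- The surface $f_s$ is generic for almost every $s$.
- No $f_s$ has two events that each have a rational coordinate. For each of the countably many choices of coordinates and values, this would impose at least $2j+2j'+2$ conditions on $2j+2j'+1$ variables, counting $s$.
- No fibre of any $\pi_s$ contains four critical points of $\pi_s$. This would impose at least $4+6$ conditions on $9$ variables.

The set of events of $f_s$ and the fibres of $\pi_s$ are semialgebraic. An arc of events would have infinitely many points with a rational coordinate. An arc in a fibre would consist of critical points. Hence **for every $s$**, there are finitely many events and $\pi_s$ has finite fibres.

**Step 2: a box around each event.** Fix $s$ and drop it from the notation. Let $(p,\tau_0)$ be an event, with preimages $x_1,\dots,x_m$. These have distinct heights. Put $\rho=|\pi-p|^2$ and $\Gamma=\tau^{-1}(\tau_0)$. The slice $\Gamma$ is a smooth curve away from finitely many points.

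Let $B$ be the disc of radius $r$ about $p$. Take $r$ so small that:

- $B$ contains no other event at time $\tau_0$, and $\partial B$ contains no crossing at that time;
- $\rho$ has no critical value in $(0,r^2]$, on $\Sigma$ or on the smooth part of $\Gamma$;
- the components $P_i\ni x_i$ of $\{\rho\le r^2\}$ are small neighbourhoods of the $x_i$, with heights inside disjoint intervals $J_i$.

The gradient flow of $\rho$ shrinks $P_i$ into any neighbourhood of $x_i$. So $P_i$ is contractible, hence a disc. On $(\Gamma\cap P_i)\setminus\{x_i\}$ the function $\rho$ is a proper submersion to $(0,r^2]$. So $\Gamma\cap P_i$ is a star centred at $x_i$, possibly with no rays, and it is transverse to $\partial P_i$.

Let $I=[\tau_0-\delta,\tau_0+\delta]$. For small $\delta$, the surface is transverse to the faces and corners of the box $B\times\mathbb R\times I$, and no crossing meets $\partial B$ during $I$. The surface meets the box in the pieces
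$$N_i=P_i\cap\tau^{-1}(I).$$
The function $\tau$ has no critical point on $N_i\setminus\{x_i\}$, and its restriction to $N_i\cap\partial P_i$ has none. A flow therefore shrinks $N_i$ into any neighbourhood of the star. So $N_i$ is also a disc.

Next, $\partial N_i$ is unknotted in the boundary of $B\times J_i\times I$.

- If $d\tau\neq0$ at $x_i$, its first and last slices are single arcs on which a linear function of $\mathbb R^3$ is monotone. Both arcs are unknotted, and so is $\partial N_i$.
- If $d\tau=0$ at $x_i$, then $(\pi,z)$ is an immersion there. It embeds $P_i$ as a proper disc $P_i'$ in $B\times J_i$. The knot $\partial N_i$ lies on the $2$-sphere $\partial(P_i'\times I)$, so it is trivial.

The intervals $J_i$ are disjoint. Thus the surface meets the box in a union of discs bounding an unlink.

**Step 3: compactness.** Choose such a box for every event of $f_s$. Use disjoint discs for simultaneous events, and one $\delta$ small enough that different event times have disjoint intervals.

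Transversality and being a link diagram are open conditions. So for $s'$ near $s$, all events of $f_{s'}$ lie inside the boxes, and the part in each box is still a union of discs bounding an unlink. By isotopy extension, the diagrams outside the boxes agree with those of $f_s$ after a small time-dependent planar isotopy.

Take two generic parameters near $s$. By change 1, make their movies agree outside the boxes and be stationary outside the discs during each interval $I$. By change 2, perform the moves in one disc at a time. The two movies now differ by change 3 in each box.

Finitely many such neighbourhoods cover $[0,1]$, and generic parameters are dense. This connects the movie of $f_0$ to that of $f_1$. ∎
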